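\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\FU}{{\mathbf U}}\newcommand{\FV}{{\mathbf V}}\newcommand{\FW}{{\mathbf W}}
\newcommand{\FD}{{\mathbf D}}\newcommand{\FK}{{\mathbf K}}
\newcommand{\bx}{{\mathbf x}}\newcommand{\by}{{\mathbf y}}
\newcommand{\BC}{{\mathbb C}}\newcommand{\BZ}{{\mathbb Z}}\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\GL}{{\mathrm{GL}}}\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Sp}{{\mathrm{Sp}}}\newcommand{\Mp}{{\mathrm{Mp}}}
\renewcommand{\O}{{\mathrm O}}
\newcommand{\Hom}{{\mathrm{Hom}}}\newcommand{\Ind}{{\mathrm{Ind}}}\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\Jac}{{\mathrm{Jac}}}\newcommand{\Tr}{{\mathrm{Tr}}}\newcommand{\St}{{\mathrm{St}}}
\newcommand{\incl}{\hookrightarrow}\newcommand{\one}{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
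\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Theta lifts and Galois distinction in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E/F$ be any quadratic extension of $p$-adic fields. We prove that, for symplectic and even orthogonal groups of arbitrary ranks, a nonzero theta lift of a distinguished irreducible representation is distinguished, provided that the Langlands exponents are smaller than $1/2$. For lifts to a larger group we allow larger exponents, and include metaplectic groups. We then show that theta lifts do not preserve distinction in general, even for unitary representations in equal rank, and that the bound $1/2$ is optimal there.
\end{abstract}

\tableofcontents

\section{Introduction}

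\subsection*{Overview}
Let $E/F$ be a quadratic extension of $p$-adic fields. A representation of a classical group over $E$ is called distinguished if it carries a nonzero linear form invariant under the isometry group of an $F$-structure of the underlying space. When both members of a dual pair are defined over $F$, one may ask whether theta lifts of distinguished representations are distinguished.

Zhang \cite[Theorem 4.4]{zha} proved this for the lift from $\Sp_{2n}(E)$ to an orthogonal group in $2n$ variables, when the representation is regular supercuspidal, $E/F$ is unramified and $p$ is large. Lu \cite[Theorem 1.2]{lua} used see-saw identities to remove the conditions on $p$ and $E/F$. His theorem covers tempered representations and split orthogonal groups in $2n$ or $2n+2$ variables, provided that the representation of the smaller group is not itself a lift from the preceding group. He left the remaining tempered case open, in the remark after his proof. The metaplectic analogue and groups of small rank are studied in \cite{lub,luc}.

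The strongest statement one could hope for has no hypothesis on the representation or on the ranks. If $E$ is replaced by $F\times F$, this statement is true: it says that the Howe correspondence is compatible with contragredients. We show that for a field $E$ it is true below an explicit bound on the Langlands exponents, and that it fails when the bound is attained.

\subsection*{Main results}
Let $\FW$ be a symplectic space of dimension $2n$ over $E$, and $\FV$ a quadratic space of dimension $m$ over $E$ which has an $F$-structure. Let $\pi$ be a distinguished irreducible representation of one member of the dual pair, and $\theta(\pi)$ its small theta lift to the other member. The \emph{level} of the lift is $l=m-2n-1$ if we lift to $\O(\FV)$, and $l=2n+1-m$ if we lift from $\O(\FV)$. Thus the case of \cite{zha} is $l=-1$. Let $e(\pi)$ be the largest exponent in the Langlands datum of $\pi$, with $e(\pi)=0$ for tempered $\pi$. Our first result (Theorem \ref{thm. main}) gives the following.
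\begin{itemize}
\item If $l\geq0$, then $\theta(\pi)\neq0$. It is distinguished if $e(\pi)<(l+1)/2$.
\item If $l<0$, $m$ is even and $e(\pi)<1/2$, then $\theta(\pi)$ is zero or distinguished. It is zero unless $l=-1$.
\end{itemize}
The actual hypotheses are weaker: they only exclude Steinberg factors of the Langlands datum whose segments begin at $(l+1)/2$ in the first case, and at $0$ or $1$ in the second. All tempered representations are covered, so Lu's question has a positive answer. For $|l|\leq1$ we obtain an equivalence (Corollary \ref{cor. equivalence}).

Our second result is that these hypotheses cannot be dropped, for any $E/F$.
\begin{itemize}
\item There is a distinguished unitary representation $\pi$ of $\Sp_8(E)$ with $e(\pi)=1/2$ whose lifts to orthogonal groups in $8$ and in $6$ variables are nonzero and not distinguished by any $F$-structure (Theorem \ref{thm. equal rank}).
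\item For every $l\geq2$ there is a distinguished $\pi$ with $e(\pi)=(l+1)/2$ whose lift at level $l$ is not distinguished (Theorem \ref{thm. going up fails}).
\item For odd $m$ and $l=-2$, a tempered distinguished representation can have a nonzero lift which is not distinguished (Remark \ref{rem. odd}).
\end{itemize}
We do not know whether a hypothesis is needed at the levels $0$ and $1$, and we do not compute multiplicities.

The see-saw and the orbit filtration of \S\ref{subsec. criterion} are those used by Lu \cite{lua,lub}. Our argument for $l\geq0$ is a Galois analogue of the non-boundary case of Howe duality in \cite{gt16,gs17}, and we also borrow from these papers the use of highest derivatives. For $l<0$ we descend along the chain of successive lifts of $\pi$ and then climb back. The counterexamples come from restricting a degenerate principal series over $F$ to a closed orbit. The local Langlands correspondence is not used.

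\subsection*{Organization of the paper}
Section \ref{sec. prelim} collects the known results that we need. Section \ref{sec. theta} studies Jacquet modules of theta lifts. We prove the preservation of distinction in Section \ref{sec. distinction}, and construct the counterexamples in Section \ref{sec. examples}.

\subsection*{Assumptions}
The field $F$ is a finite extension of $\BQ_p$. We allow $p=2$, and $E/F$ may be ramified.

\subsection*{Notation and convention}
We write $z\mapsto\bar z$ for the Galois involution, and $|\cdot|$ for the absolute value of $E$. Fix $\delta\in E^\times$ of trace zero and a nontrivial character $\psi_F$ of $F$. Weil representations over $F$ are formed with $\psi_F$, and those over $E$ with $\psi(z)=\psi_F(\Tr_{E/F}(\delta z))$. Parabolic induction and Jacquet functors are normalized.

Bold capitals denote symplectic or quadratic spaces over $E$. An \emph{$F$-structure} of $\FU$ is an $F$-subspace $U$ with $U\otimes E=\FU$ on which the form takes values in $F$. The isometry groups are $G(\FU)$ and $G(U)$. We speak of the \emph{even case} or the \emph{odd case} according to the parity of the dimension of the quadratic spaces. In the odd case a symplectic group is replaced by its metaplectic cover and its representations are genuine. The cover of $\Sp(\FU)$ splits uniquely over $\Sp(U)$.

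A representation $A$ of $G(\FU)$ is \emph{distinguished} if $\Hom_{G(U)}(A,\one)\neq0$ for some $F$-structure $U$. If $A$ is distinguished and has a finite filtration, one of the successive quotients is distinguished. For irreducible $\pi$, the contragredient $\pi^\vee$ is $\pi$ in the orthogonal case, and is the conjugate of $\pi$ by a similitude of $U$ with multiplier $-1$ in the symplectic case \cite{mvw,sun11}. Hence $\pi^\vee$ is distinguished if and only if $\pi$ is.

\section{Preliminaries}\label{sec. prelim}

\subsection{Witt towers}
Fix a Witt tower of quadratic spaces over $E$, with discriminant character $\chi$. Let $\pi$ be an irreducible representation of $G(\FU)$, where $\FU$ is symplectic or lies in the tower. We denote by $\Theta_l(\pi)$ and $\theta_l(\pi)$ its big and small theta lifts at level $l$. They are zero if the target space does not exist. The level is odd in the even case, and even in the odd case.

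The representation $\Theta_l(\pi)$ has finite length \cite{kud86}. By Howe duality \cite{wal90,gt16}, $\theta_l(\pi)$ is zero or irreducible, and $\pi'=\theta_l(\pi)$ if and only if $\pi=\theta_{-l}(\pi')$. In particular $\Theta_l(\pi)$ is zero or indecomposable, so its composition factors have the same cuspidal support. This support is given by \cite[Theorem 2.5]{kud86}.

There is a \emph{companion} correspondence. For symplectic $\FU$ it uses the other Witt tower with the same parity and discriminant. For quadratic $\FU$ it uses the Weil representation twisted by $\det$. Let $l^+(\pi)$ and $l^-(\pi)$ be the levels of first occurrence for the given correspondence and for its companion. Then $\theta_l(\pi)\neq0$ exactly when $l\geq l^+(\pi)$, and the conservation relation \cite{sz15} reads
\begin{equation}\label{eq. conservation}
l^+(\pi)+l^-(\pi)=2.
\end{equation}

The Hilbert symbol of $E$ is trivial on $F^\times\times F^\times$. So for a quadratic space $V$ over $F$, the space $V\otimes E$ depends only on the dimension and the discriminant of $V$. We may therefore choose $V$ with anisotropic kernel of dimension at most $2$, and we see that every space in the Witt tower of $V\otimes E$ has an $F$-structure. We call such a tower \emph{rational}. Of the two towers with a given parity and a given discriminant in $F^\times E^{\times2}$, exactly one is rational.

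\subsection{Jacquet modules}
For a character $\xi$ of $E^\times$, let $[\xi]$ be $\xi$ for an orthogonal group, $\chi\xi$ for a symplectic group, and $\chi\xi$ times the usual genuine character attached to $\psi$ for a metaplectic group. For real $x$ we write $[x]=[|\cdot|^x]$. The corresponding character of $\GL_i(E)$ is $[x]_i$, and $[x]^a=[x]\times\cdots\times[x]$ has $a$ factors.

Let $A$ be a representation of $G(\FU)$ of finite length, and let $\FU_-$ be $\FU$ with a hyperbolic plane removed. We denote by $\Jac_\xi A$ the generalized $[\xi]$-eigenspace of $\GL_1$ in the Jacquet module of $A$ for $\GL_1\times G(\FU_-)$. It is a representation of $G(\FU_-)$, and is zero if $\FU$ is anisotropic. Put $\Jac_x=\Jac_{|\cdot|^x}$ and $\Jac_\bx=\Jac_{x_r}\circ\cdots\circ\Jac_{x_1}$ for $\bx=(x_1,\dots,x_r)$.

We call $\bx$ a \emph{weight} of $A$ if $\Jac_\bx A\neq0$, and a \emph{full weight} if moreover $r$ is the Witt index. A \emph{run ending at $y$} is a weight $(y-t,\dots,y-1,y)$ with $t\geq0$.

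The following facts are standard; see \cite[Lemma 2.2]{ag17} and \cite[\S5]{gt16}. Here $\pi$ and $\pi_0$ are irreducible.
\begin{enumerate}
\item[(J1)] The sequence $\bx$ is a weight of $\pi$ if and only if $\pi\incl[x_1]\times\cdots\times[x_r]\rtimes\pi_0$ for some $\pi_0$. Such a $\pi_0$ is a quotient of $\Jac_\bx\pi$. The embedding exists if and only if $\pi$ is a quotient of $[-x_1]\times\cdots\times[-x_r]\rtimes\pi_0$.
\item[(J2)] $\Jac_y([x]\rtimes A)$ has a filtration whose quotients are $[x]\rtimes\Jac_yA$, one copy of $A$ if $y=x$, and another copy of $A$ if $y=-x$.
\item[(J3)] For each $x$ there is an embedding $\pi\incl[x]^a\rtimes\pi_0$ with $a\geq0$ and $\Jac_x\pi_0=0$. If $x\neq0$, then $a$ is the greatest length of a weight $(x,\dots,x)$ of $\pi$, the only composition factor of the corresponding $\Jac_{x,\dots,x}\pi$ is $\pi_0$, and $\pi$ is the only irreducible submodule of $[x]^a\rtimes\pi_0$.
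\item[(J4)] In a weight of $\pi$, adjacent entries $x,y$ may be interchanged if $|x-y|\neq1$. If $|x-y|=1$, a block $(y,x,x)$ may be replaced by $(x,y,x)$, and a block $(x,y,x)$ may be replaced by at least one of $(x,x,y)$ and $(y,x,x)$. If $\Jac_{x,x}\pi\neq0$, its length is at least $2$.
\end{enumerate}
The last item follows from the composition series of the principal series of $\GL_2$ and $\GL_3$.

\subsection{Langlands data}
Write $\pi$ as the Langlands quotient of $\delta_1\times\cdots\times\delta_r\rtimes\tau$, where $\tau$ is tempered and the $\delta_i$ are essentially square-integrable with exponents $e(\pi)=e_1\geq\cdots\geq e_r>0$. See \cite{bj01,bj13} for orthogonal and metaplectic groups. We say that $\pi$ has the \emph{segment} $[a,b]$, \emph{beginning at} $a$, if some $\delta_i$ is the essentially square-integrable submodule of $[b]\times[b-1]\times\cdots\times[a]$. In that case $e(\pi)\geq(a+b)/2>0$.

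In the even case, we call $\pi$ \emph{good} if it has no weight which consists of integers $\leq0$ and contains $-1$.

\begin{lem}\label{lem. segments}
If $\pi$ has a run ending at $-a<0$, it has a segment beginning at $a$. In the even case, if $\pi$ has no segment beginning at $0$ or $1$, it is good. In particular $\pi$ is good if $e(\pi)<1/2$.
\end{lem}

\begin{proof}
By the geometric lemma for the standard module, a weight of $\pi$ is a shuffle of a weight of $\tau$ and, for each segment $[a,b]$, of initial parts of $(b,b-1,\dots)$ and of $(-a,-a-1,\dots)$. Suppose that all its entries are $\leq0$. Since $b>0$, the first kind of part is empty. By Casselman's criterion, $\tau$ contributes only zeros. So each negative entry lies in a part $(-a,-a-1,\dots)$ with $a\geq0$. In a run such a part has length one. A part containing $-1$ has $a=0$ or $a=1$.
\end{proof}

\subsection{Degenerate principal series}\label{subsec. dps}
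Let $Z$ be a split symplectic or quadratic space of dimension $2d$ over $E$ or $F$, and put $\epsilon=1$ or $-1$ respectively. Let $Z'$ be a space of the opposite type, and $s=(\dim Z'-d-\epsilon)/2$. Let $I(\cdot)$ be the Siegel degenerate principal series of $G(Z)$, twisted by the character attached to $Z'$. Let $R(Z')$ be the space of $G(Z')$-coinvariants of the Weil representation. If $Z$ is quadratic, put $R^-(Z')=R(Z')\otimes\det$. If $Z$ is symplectic, put $R^-(Z')=R(Z'')$, where $Z''$ is the other quadratic space with the dimension and discriminant of $Z'$; this is zero if $Z''$ does not exist.

The following results are due to Rallis, Kudla--Rallis, Sweet and Yamana. See \cite[Chapter 3]{mvw}, \cite{kr92,yam11}, and the summary in \cite[\S7]{gi14}.
\begin{enumerate}
\item[(D1)] The map $\varphi\mapsto(g\mapsto\omega(g)\varphi(0))$ embeds $R(Z')$ in $I(s)$.
\item[(D2)] If $s\geq0$, then $I(s)=R(Z')+R^-(Z')$. If $s\leq0$, then $R(Z')$ is a quotient of $I(-s)$, and the irreducible submodules of $I(s)$ are $R(Z')$ and, if it is nonzero, $R^-(Z')$.
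\item[(D3)] Every composition factor of $I(s)$ is a quotient of $I(s)$ or of $I(-s)$.
\item[(D4)] Let $Z$ be symplectic and $Z'$ a line or a hyperbolic plane, with $d\geq\dim Z'$. Then $I(s)/R(Z')$ is irreducible and isomorphic to $R(D)$, where $D$ is the space of dimension $2d+2-\dim Z'$ in the companion of the tower of $Z'$.
\end{enumerate}
Thus, if an irreducible representation of a subgroup of $G(Z)$ is a quotient of $R(Z')$, it is a quotient of $I(s)$ or of $I(-s)$. When $s\leq0$ it is a quotient of $I(-s)$.

\section{Theta lifts}\label{sec. theta}
In this section the tower is arbitrary. All the statements apply equally to the companion correspondence.

\subsection{Weights of theta lifts}

\begin{lem}\label{lem. kudla}
Let $\pi$ be irreducible. Then $\Jac_\xi\Theta_l(\pi)$ has a finite filtration whose successive quotients are quotients of the following representations:
\begin{enumerate}
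\item $\Theta_l(\tau)$, for the composition factors $\tau$ of $\Jac_\xi\pi$, counted with multiplicity;
\item one copy of $\Theta_{l-2}(\pi)$, if $\xi=|\cdot|^{(1-l)/2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let the lift be from $\FU$ to $\FU'$. By \cite[Theorem 2.8]{kud86} (see also \cite[Lemma 3.1]{gt16}), the Jacquet module of the Weil representation $\omega_{\FU,\FU'}$ for $\GL_1\times G(\FU'_-)$ is an extension of $[\frac{1-l}2]\otimes\omega_{\FU,\FU'_-}$ by $\Ind_P^{G(\FU)}(C_c^\infty(E^\times)\otimes\omega_{\FU_-,\FU'_-})$. Here $P$ is the stabilizer of an isotropic line in $\FU$.

Tensor with $\pi^\vee$ and take $G(\FU)$-coinvariants, which is right exact. The quotient gives (2). The submodule gives the $G(\FU_-)$-coinvariants of $\omega_{\FU_-,\FU'_-}\otimes r_P(\pi^\vee)$, with $\GL_1$ acting through the Jacquet module $r_P(\pi^\vee)$. By the description of $\pi^\vee$ recalled in the introduction, the composition factors of the relevant eigenspace of $r_P(\pi^\vee)$ are the contragredients of those of $\Jac_\xi\pi$. This gives (1).
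\end{proof}

Iterating the lemma, and using (J1) and Howe duality, we get the following.

\begin{cor}\label{cor. shuffle}
Every weight $\bx$ of $\Theta_l(\pi)$ is a shuffle of a weight $\by$ of $\pi$ and a progression
$$\left(\tfrac{1-l}2,\ \tfrac{1-l}2+1,\ \dots,\ \tfrac{1-l}2+j-1\right),\qquad j\geq0,$$
such that $\Theta_{l-2j}(\tau)\neq0$ for some composition factor $\tau$ of $\Jac_\by\pi$. If $\theta_l(\pi)\incl[x_1]\times\cdots\times[x_r]\rtimes\pi_0$ with $\pi_0$ irreducible, these data can be chosen so that $\pi_0=\theta_{l-2j}(\tau)$.
\end{cor}

We call the entries coming from the progression \emph{new}. There are no new entries unless $(1-l)/2$ occurs in $\bx$.

\begin{cor}\label{cor. good}
Let $\pi$ be good. Then $\theta_{\pm1}(\pi)$ is good or zero. If $\pi\incl[0]^a\rtimes\pi_0$ with $\pi_0$ irreducible, then $\pi_0$ is good.
\end{cor}

\begin{proof}
At levels $\pm1$ the new entries are $\geq0$. The second assertion follows from (J1).
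\end{proof}

\subsection{Two consecutive lifts}

\begin{prop}\label{prop. consecutive}
Let $\tau$ be irreducible, and suppose that $\pi=\theta_l(\tau)$ and $\pi_-=\theta_{l-2}(\tau)$ are nonzero. Put $x=(1-l)/2$. Then there is $y\in\{x,-x\}$, with $y=x$ if $x\leq0$, such that one of the following holds:
\begin{enumerate}
\item $\pi\incl[y]\rtimes\pi_-$;
\item for some $t\geq1$, the representations $\Jac_{y-t,\dots,y}\pi$ and $\Jac_{y-t,\dots,y-1}\pi_-$ have a common composition factor.
\end{enumerate}
In both cases $\pi$ has a run ending at $y$.
\end{prop}

\begin{proof}
We use the doubling method of \cite{kud86,kr05} for spaces of different dimensions. Let $\pi$ and $\tau$ be representations of $G(\FU)$ and $G(\FU')$, and let $Z$ be the sum of $\FU$ and of $\FU_-$ with its form negated. The Weil representation for $(Z,\FU')$ has the quotient $(\pi\otimes\pi_-^\vee)\otimes(\tau\otimes\tau^\vee)$. So $\pi\otimes\pi_-^\vee$ is a quotient of $R(\FU')\subset I(x)$. By \S\ref{subsec. dps} it is a quotient of $I(-y)$ for some $y$ as in the statement.

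The orbits of $G(\FU)\times G(\FU_-)$ on the Lagrangians $L\subset Z$ are indexed by $t=\dim(L\cap\FU_-)$. We have $\dim(L\cap\FU)=t+1$, and $L$ is the graph of an isometry between the two remaining subquotients, which are isomorphic to a space $\FU_t$. The corresponding subquotient of $I(-y)$ is
$$\Ind_{P_{t+1}\times P_t}^{G(\FU)\times G(\FU_-)}\left([-y+\tfrac t2]_{t+1}\otimes[-y+\tfrac{t+1}2]_t\otimes C_c^\infty(G(\FU_t))\right),$$
where $P_i$ stabilizes an isotropic subspace of dimension $i$. In the odd case the second character is formed with $\psi^{-1}$. One of these subquotients maps onto $\pi\otimes\pi_-^\vee$.

If $t=0$, then $\pi$ is a quotient of $[-y]\rtimes\pi_-$, and (1) follows from (J1). If $t\geq1$, second adjointness shows that the Jacquet modules of $\pi$ and $\pi_-$ have composition factors $[y-\frac t2]_{t+1}\otimes\kappa$ and $[y-\frac{t+1}2]_t\otimes\kappa$ with the same $\kappa$. This gives (2).
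\end{proof}

For tempered representations the next statement also follows from the description of theta lifts in \cite{ag17}.

\begin{prop}\label{prop. zero}
In the even case, if $\pi$ is good and $l^+(\pi)=1$, then $\Jac_0\pi=0$.
\end{prop}

\begin{proof}
By \eqref{eq. conservation} we have $l^\pm(\pi)=1$. Suppose that $\pi\incl[0]\rtimes\pi_1$ with $\pi_1$ irreducible. In both correspondences $\pi$ is a lift at level $-1$, where new entries are $\geq1$. By Corollary \ref{cor. shuffle}, the same holds for $\pi_1$. Hence $l^\pm(\pi_1)\leq1$, and so $l^\pm(\pi_1)=1$. Also $\pi_1$ is good. Replacing $\pi$ by $\pi_1$ as often as necessary, we may assume that $\Jac_0\pi_1=0$.

Put $\pi^+=\theta_1(\theta_1(\pi_1))$, and define $\pi^-$ in the same way with the companion correspondence. These are nonzero and good. Apply Proposition \ref{prop. consecutive} to the two lifts $\pi^\pm$ and $\pi_1$ of the intermediate representation. Here $x=0$, and goodness excludes case (2). So $\pi^\pm\incl[0]\rtimes\pi_1$.

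Since $l^+(\pi^+)\leq-1$ and $l^-(\pi^-)\leq-1$, the representations $\pi,\pi^+,\pi^-$ are pairwise inequivalent by \eqref{eq. conservation}. Each is a submodule of $[0]\rtimes\pi_1$ and has nonzero $\Jac_0$. But $\Jac_0([0]\rtimes\pi_1)$ has length $2$ by (J2), a contradiction.
\end{proof}

\section{Distinction}\label{sec. distinction}
From now on the fixed tower is rational.

\subsection{A criterion}\label{subsec. criterion}
Let $U^\square$ be the space $\FU$, regarded over $F$ with the form $\Tr_{E/F}(\delta\langle\cdot,\cdot\rangle)$. An $F$-subspace is totally isotropic exactly when $\langle\cdot,\cdot\rangle$ takes values in $F$ on it. In particular $U^\square$ is split, and $G(\FU)\subset G(U^\square)$.

Let $\FU'$ be the target at level $l$, and $U'$ an $F$-structure of it. The Weil representations for $(\FU,\FU')$ and $(U^\square,U')$ agree on $G(\FU)\times G(U')$, as one sees in a Schr\"odinger model. We obtain the see-saw identity
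\begin{equation}\label{eq. seesaw}
\Hom_{G(U')}(\Theta_l(\pi),\one)=\Hom_{G(\FU)}(R(U'),\pi).
\end{equation}
Here $R(U')\subset I_F(l/2)$, and $I_F(s)$ denotes the degenerate principal series of $G(U^\square)$ with the character attached to $U'$.

Let $L\subset U^\square$ be a Lagrangian. Then $Y=L\cap\delta L$ is a totally isotropic $E$-subspace, and $L/Y$ is an $F$-structure of $Y^\perp/Y$. By Witt's theorem, the $G(\FU)$-orbit of $L$ is determined by $i=\dim_EY$ and the isometry class of $L/Y$. Its stabilizer is the product of $\GL(Y)\times G(L/Y)$ and the unipotent radical of $P_i$. So $I_F(s)$ has a $G(\FU)$-stable filtration with successive quotients
\begin{equation}\label{eq. filtration}
I_i(s)=\bigoplus_{U_0}\Ind_{P_i}^{G(\FU)}\left([s+\tfrac i2]_i\otimes\ind_{G(U_0)}^{G(\FU_0)}\one\right),\qquad i\geq0.
\end{equation}
Here $\FU_0=Y^\perp/Y$, the sum is over the classes of its $F$-structures, and $I_0(s)$ is a submodule.

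The exponent in \eqref{eq. filtration} is $s+\frac{d+\epsilon}2-\frac{d-i+\epsilon}2$, where $d=\dim\FU$. The unitary part of the character is the one by which $\GL(Y)$ acts on the linear form $\varphi\mapsto\varphi(0)$ of (D1). It is therefore the same over $F$ as over $E$.

\begin{prop}\label{prop. criterion}
Let $\pi$ be irreducible and let $s$ be real.
\begin{enumerate}
\item If $\pi$ is distinguished, it is a quotient of $I_F(s)$.
\item If $\pi$ is a quotient of $I_F(s)$ and has no run ending at $-s-1/2$, it is distinguished.
\end{enumerate}
\end{prop}

\begin{proof}
By Frobenius reciprocity, $\pi$ is a quotient of $I_0(s)$ if and only if $\pi^\vee$ is distinguished, that is, if and only if $\pi$ is. If $\pi$ is a quotient of $I_i(s)$ with $i\geq1$, then by second adjointness $[-s-\frac i2]_i$ occurs in its Jacquet module. This gives a run of length $i$ ending at $-s-1/2$, and proves (2).

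Statement (1) can be deduced from \cite{gss}, as in \cite{lua}. Here is a direct proof. Regard $I_F(s)$ as a family $\mathcal I$ over $\Lambda=\BC[q^s,q^{-s}]$, where $q$ is the order of the residue field of $F$. Let $\mathcal I_i$ be its subquotients \eqref{eq. filtration}.

For $i\geq1$, Shapiro's lemma expresses $H_j(G(\FU),\mathcal I_i\otimes\pi^\vee)$ as the homology of the Levi subgroup of $P_i$. A central element of $\GL_i(E)$ acts trivially on this homology. We can choose it to act on the inducing representation by a nonconstant monomial in $q^{\pm s}$. On the Jacquet module of $\pi^\vee$ it satisfies a polynomial equation. So the homology is killed by a nonzero element of $\Lambda$.

Put $M=H_0(G(\FU),\mathcal I\otimes\pi^\vee)$ and $M_0=H_0(G(\FU),\mathcal I_0\otimes\pi^\vee)$. The $\Lambda$-module $M_0$ is free and nonzero. The map $M_0\to M$ has torsion kernel, so it is injective, and its cokernel is killed by a nonzero element of $\Lambda$. Hence there is a nonzero homomorphism $M\to\Lambda$. Its image is isomorphic to $\Lambda$, so every specialization of $M$ is nonzero. The dual of the specialization at $s$ is $\Hom_{G(\FU)}(I_F(s),\pi)$.
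\end{proof}

\begin{prop}\label{prop. transfer}
Let $\pi$ be irreducible and $l\geq0$.
\begin{enumerate}
\item If $\pi$ is distinguished, then $\theta_l(\pi)\neq0$. In particular $l^+(\pi)\leq1$.
\item If $\pi$ is distinguished and has no run ending at $-(l+1)/2$, then $\theta_l(\pi)$ is distinguished.
\item If $\theta_l(\pi)$ is distinguished and $\pi$ has no run ending at $-(l+1)/2$ or at $(l-1)/2$, then $\pi$ is distinguished.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Proposition \ref{prop. criterion} and (D2), $\pi$ is a quotient of $R(U')$ or of $R^-(U')$. If $\FU$ is symplectic, the two quadratic spaces involved are both $F$-structures of $\FU'$. If $\FU$ is quadratic, the determinant of $\O(U^\square)$ is trivial on $\O(\FU)$. In either case \eqref{eq. seesaw} gives $\Theta_l(\pi)\neq0$.

(2) Put $\pi'=\theta_l(\pi)$, and suppose that $\pi$ is $G(U)$-distinguished. Then so is $\Theta_{-l}(\pi')$. By \eqref{eq. seesaw} with the two spaces interchanged, $\pi'$ is a quotient of $R(U)\subset I_F(-l/2)$, hence of $I_F(l/2)$. If $\pi'$ is not distinguished, it has a run ending at $-(l+1)/2$. All entries of this run are smaller than $(1-l)/2$. By Corollary \ref{cor. shuffle} it is a run of $\pi$, contrary to the hypothesis.

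(3) By \eqref{eq. seesaw}, $\pi$ is a quotient of some $R(U')$, hence of $I_F(l/2)$ or $I_F(-l/2)$. Apply Proposition \ref{prop. criterion}(2).
\end{proof}

\subsection{Highest derivatives}
The proof of the next lemma is an instance of the geometric lemma for Galois pairs (cf. \cite{mo}).

\begin{lem}\label{lem. derivative}
In the even case, let $\pi\incl[x]^a\rtimes\pi_0$, where $\pi$ and $\pi_0$ are irreducible and $\Jac_x\pi_0=0$. If $\pi$ is distinguished, so is $\pi_0$.
\end{lem}

\begin{proof}
We first show that if $[-x]\rtimes A$ is $G(U)$-distinguished, then $A$ or $\Jac_xA$ is distinguished. The group $G(U)$ has finitely many orbits on the isotropic lines of $\FU$. So there is a line $X$, with stabilizers $P\subset G(\FU)$ and $S\subset G(U)$, such that
$$\Hom_S\left(\delta_P^{1/2}([-x]\otimes A),\delta_S\right)\neq0,$$
where $\delta_P$ and $\delta_S$ are the modulus characters.

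Suppose that $X=\bar X$, or that $X+\bar X$ is nondegenerate. Then $S$ contains the isometry group of an $F$-structure of $X^\perp/X$, on which the modulus characters are trivial. So $A$ is distinguished.

Otherwise $Y=X+\bar X$ is a totally isotropic plane defined over $F$. Let $U_0$ be the induced $F$-structure of $Y^\perp/Y$, and $N$ the unipotent radical of the stabilizer of $Y$ in $G(U)$. Then $S=(E^\times\times G(U_0))N$, where $z\in E^\times$ acts on $X$ by $z$ and on $\bar X$ by $\bar z$. The map $Y\cap U\to Y/X$ is bijective. It follows that $N$ maps onto the unipotent radical of the stabilizer of the line $Y/X$ in $G(X^\perp/X)$. So the linear form factors through the Jacquet module of $A$.

Since $|z|=|z|_F^2$ for $z\in F$, the character $\delta_S$ agrees on $E^\times$ with the square root of the modulus character of the stabilizer of the flag $X\subset Y$ in $G(\FU)$. Thus $\GL_1$ acts on the normalized Jacquet module, modulo the kernel of our form, by $z\mapsto[-x](\bar z)^{-1}$. This character is $[x]$, because $\chi$ is quadratic and Galois invariant. So $\Jac_xA$ is $G(U_0)$-distinguished, as claimed.

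Now $[-x]^a\rtimes\pi_0$ is distinguished, by (J1). If $a\geq1$, then $[-x]^{a-1}\rtimes\pi_0$ or its $\Jac_x$ is distinguished. By (J2) the latter is zero or is filtered by copies of $[-x]^{a-2}\rtimes\pi_0$. We conclude by induction on $a$.
\end{proof}

\subsection{Theta lifts and distinction}

\begin{thm}\label{thm. main}
Let $\pi$ be a distinguished irreducible representation, and consider its lifts with respect to a rational tower.
\begin{enumerate}
\item Let $l\geq0$. Then $\theta_l(\pi)\neq0$. It is distinguished if $\pi$ has no segment beginning at $(l+1)/2$, in particular if $e(\pi)<(l+1)/2$.
\item In the even case, suppose that $\pi$ is good. This holds if $\pi$ has no segment beginning at $0$ or $1$, in particular if $e(\pi)<1/2$. Then $\theta_{-1}(\pi)$ is zero or distinguished, and $\theta_l(\pi)=0$ for $l\leq-3$.
\item The lifts of $\pi$ at levels $l\leq0$ in the companion correspondence are zero.
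\end{enumerate}
\end{thm}

\begin{proof}
Statements (1) and (3) follow from Proposition \ref{prop. transfer}, Lemma \ref{lem. segments} and \eqref{eq. conservation}. We prove (2).

\emph{Level $-1$.} Suppose that $\theta_{-1}(\pi)\neq0$. Put $\beta_0=\pi$ and $\beta_{j+1}=\theta_{-1}(\beta_j)$, and let $\beta_r$ be the last nonzero term. Then $r\geq1$, and every $\beta_j$ is good by Corollary \ref{cor. good}. We have $l^+(\beta_r)=1$, so $\Jac_0\beta_r=0$ by Proposition \ref{prop. zero}. Since $\beta_{r-1}=\theta_1(\beta_r)$ and $\Theta_{-1}(\beta_r)=0$, Lemma \ref{lem. kudla} gives $\Jac_0\beta_{r-1}=0$ as well.

If $r=1$, then $\beta_1$ has no run ending at $-1$ or $0$. It is distinguished by Proposition \ref{prop. transfer}(3).

Let $r\geq2$. Apply Proposition \ref{prop. consecutive} to the lifts $\beta_j$ and $\beta_{j+2}$ of $\beta_{j+1}$. Goodness excludes case (2), so $\beta_j\incl[0]\rtimes\beta_{j+2}$. If $2a$ is the even one of $r-1$ and $r$, we obtain $\pi\incl[0]^a\rtimes\beta_{2a}$ with $a\geq1$. By Lemma \ref{lem. derivative}, $\beta_{2a}$ is distinguished. A good representation has no run ending at $-1$. So Proposition \ref{prop. transfer}(2) shows successively that $\beta_{2a-1},\dots,\beta_1$ are distinguished.

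\emph{Levels $\leq-3$.} It suffices to derive a contradiction from $\theta_{-3}(\pi)\neq0$. Write $\pi\incl[0]^a\rtimes\pi_0$ with $\Jac_0\pi_0=0$. Then $\pi_0$ is good and distinguished. Since $\pi$ is a lift at level $3$ and $(0,\dots,0)$ does not contain $-1$, Corollary \ref{cor. shuffle} gives $\theta_{-3}(\pi_0)\neq0$. So we may assume that $\Jac_0\pi=0$.

Put $\rho_1=\theta_{-1}(\pi)$ and $\rho_3=\theta_{-3}(\pi)$. Then $\rho_1$ is good, it is distinguished by the first part, and $\Jac_0\rho_1=0$ by Lemma \ref{lem. kudla}. So $\rho_1$ has no run ending at $-1$, and no run of length at least two ending at $1$. Proposition \ref{prop. consecutive} gives
$$\rho_1\incl[1]\rtimes\rho_3.$$
If $\theta_1(\rho_3)$ were nonzero, the same proposition applied to $\rho_3$ would give a run of $\pi=\theta_3(\rho_3)$ ending at $-1$. Hence $l^+(\rho_3)=3$ and $l^-(\rho_3)=-1$.

Write $\rho_3\incl[1]^b\rtimes\rho$ with $\rho$ irreducible and $\Jac_1\rho=0$. Then $\rho_1\incl[1]^{b+1}\rtimes\rho$. So $\rho$ is distinguished by Lemma \ref{lem. derivative}, and $l^+(\rho)\leq1$. On the other hand, $\rho_3$ is a lift at level $1$ in the companion correspondence, and $(1,\dots,1)$ does not contain $0$. Corollary \ref{cor. shuffle} gives $l^-(\rho)\leq-1$. This contradicts \eqref{eq. conservation}.
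\end{proof}

\begin{cor}\label{cor. equivalence}
Let $\pi$ be irreducible with $e(\pi)<1/2$. If $|l|\leq1$ and $\theta_l(\pi)\neq0$, then $\pi$ is distinguished if and only if $\theta_l(\pi)$ is.
\end{cor}

\begin{proof}
For $l=0$ use Lemma \ref{lem. segments} and Proposition \ref{prop. transfer}. For $l=\pm1$ both representations are good. Apply Proposition \ref{prop. transfer}(2) in one direction and Theorem \ref{thm. main}(2) in the other.
\end{proof}

\begin{rem}
Let $\pi$ be a distinguished representation of $\Sp_{2n}(E)$ with $e(\pi)<1/2$. Suppose that it lifts to a quadratic space $\FV$ of dimension $2n$ whose discriminant lies in $F^\times E^{\times2}$. By parts (3) and (2) of the theorem, $\FV$ has an $F$-structure for which the lift is distinguished. In the setting of \cite{zha} such a $\FV$ exists, by Theorem 3.6 and Proposition 4.1 there, and we recover \cite[Theorem 4.4]{zha}. In general it need not exist, as the Steinberg representation of $\SL_2(E)$ shows.
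\end{rem}

\section{Counterexamples}\label{sec. examples}

\subsection{A family of distinguished lifts}\label{subsec. family}
Put $c=1$ in the even case and $c=1/2$ in the odd case. Let $V'$ be the hyperbolic plane or the line $\langle1\rangle$ over $F$, so that $\dim V'=2c$. We use the tower of $V'\otimes E$, for which $\chi=1$.

For $k\in c+\BZ_{\geq0}$, put $n=k+c$, and let $\FW$ be symplectic of dimension $2n$. Let $\FD_k$ be the space of dimension $2k+2$ in the companion tower. Define
$$\pi_k=R(\FD_k),\qquad\sigma_k=\Theta_{2k+1}(\pi_k).$$
By (D4), $\pi_k$ is an irreducible representation of $G(\FW)$. It is the big lift of the trivial representation of $\O(\FD_k)$, at level $2c-1$. So \eqref{eq. conservation} gives
\begin{equation}\label{eq. late}
l^+(\pi_k)\geq2c+1.
\end{equation}
By Proposition \ref{prop. transfer}(1), $\pi_k$ is not distinguished.

The trivial representation of $\O(\FD_k)$ has the single full weight $(-k,-k+1,\dots,-c-1)$, which is empty if $k=c$. By Corollary \ref{cor. shuffle}, each full weight of $\pi_k$ is a shuffle of
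\begin{equation}\label{eq. weights}
(-k,-k+1,\dots,-j-1)\quad\text{and}\quad(1-c,2-c,\dots,j)
\end{equation}
for some $j$ with $c\leq j\leq k$. By Lemma \ref{lem. kudla}, the only full weight of $\pi_c$ has multiplicity one, and $\Jac_{-k}\pi_k$ is a quotient of $\pi_{k-1}$ for $k>c$.

\begin{prop}\label{prop. family}
The representation $\sigma_k$ is irreducible and distinguished. Moreover:
\begin{enumerate}
\item the only full weight of $\sigma_{1/2}$ is $(\frac12,-\frac12)$;
\item the full weights of $\sigma_1$ are $(0,1,-1,0)$ and $(0,-1,1,0)$;
\item if $k>c$, then $\sigma_k\incl[-k]^2\rtimes\sigma_{k-1}$. Each full weight of $\sigma_k$ has entries of absolute value at most $k$, and exactly two of them are $\pm k$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Distinction.} Apply (D4) over $F$ to $W^\square$ and $V'$, with $s=c-n-1/2$. We get $I_F(s)/R(V')\cong R(V)$ for a quadratic space $V$ over $F$ of dimension $4n+2-2c$. The space $V\otimes E$ lies in our tower, at level $2k+1$.

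The term $i=n$ of \eqref{eq. filtration} comes from the closed orbit, formed by the Lagrangians of $\FW$. So restriction of functions is a surjection from $I_F(s)$ onto the degenerate principal series $I(s+n/2)$ of $G(\FW)$. By the formula in (D1), it maps $R(V')$ onto $R(V'\otimes E)$. Using (D4) over $E$, we obtain a surjection
$$R(V)\cong I_F(s)/R(V')\longrightarrow I(s+n/2)/R(V'\otimes E)\cong\pi_k.$$
By \eqref{eq. seesaw}, $\sigma_k$ is $\O(V)$-distinguished. In particular it is nonzero.

\emph{Weights.} All composition factors of $\sigma_k$ are subquotients of principal series. By Lemma \ref{lem. kudla}, the characters in their Jacquet modules have the form $[x]$. So each composition factor has a full weight, of length $2n$.

Apply Corollary \ref{cor. shuffle} to a full weight. If $\by$ had length less than $n$, then $\tau$ would be a lift from a quadratic space of dimension $0$ or $1$, and so would have a full weight ending in $-c$. But $-c$ does not occur in \eqref{eq. weights}. Thus every full weight of $\sigma_k$ is a shuffle of a full weight of $\pi_k$ and
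$$(-k,-k+1,\dots,c-1).$$

\emph{The case $k=c$.} By \eqref{eq. late}, the first entry of a weight of $\sigma_c$ is not new. For $c=1/2$ this leaves $(\frac12,-\frac12)$. For $c=1$ it leaves the two weights in (2), together with $(0,-1,0,1)$. The last one would require a lift of $\Jac_0\pi_1$ to the hyperbolic plane. But $\Jac_0\pi_1$ is the Steinberg representation of $\SL_2(E)$, which has no such lift.

Each remaining weight has multiplicity at most one, by Lemma \ref{lem. kudla}. By (J4), a composition factor with one of the weights in (2) also has the other. So $\sigma_c$ is irreducible.

\emph{The case $k>c$.} The last assertion of (3) follows from the description of the weights. This description also shows:
\begin{quote}
$(*)$ every initial part of a full weight contains at least as many entries $-k$ as entries $-k+1$.
\end{quote}
Let $\sigma$ be a composition factor of $\sigma_k$. We claim that $\Jac_{-k,-k}\sigma\neq0$.

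If $k$ occurs in a full weight of $\sigma$, all later entries are $\leq0$, and (J4) moves it to the end. We may then change its sign, because the principal series with character $[k]$ of the split orthogonal group in $2$ or $3$ variables is irreducible for $k\geq3/2$. So $\sigma$ has a full weight with two entries $-k$.

By $(*)$, at most one entry $-k+1$ precedes the second $-k$, and it then lies between the two. In that case we use (J4) to form a block $(-k,-k+1,-k)$. By (J4) and $(*)$, this block can be replaced by $(-k,-k,-k+1)$. In all cases both entries $-k$ can now be moved to the front. This proves the claim.

By Lemma \ref{lem. kudla}, $\Jac_{-k}\sigma_k$ is filtered by quotients of $\Theta_{2k+1}(\pi_{k-1})$ and $\Theta_{2k-1}(\pi_k)$. A second application shows that $\Jac_{-k,-k}\sigma_k$ is filtered by two quotients of $\Theta_{2k-1}(\pi_{k-1})=\sigma_{k-1}$. By induction it has length at most $2$. But $\Jac_{-k,-k}\sigma$ has length at least $2$ for every composition factor $\sigma$, by (J4). So $\sigma_k$ is irreducible, and it embeds in $[-k]^2\rtimes\sigma_{k-1}$.
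\end{proof}

\begin{rem}\label{rem. odd}
By Casselman's criterion, $\pi_1$, $\pi_{1/2}$ and $\sigma_{1/2}$ are tempered. So the converse of Theorem \ref{thm. main}(1) fails for tempered representations at levels $2$ and $3$. Since $\theta_{-2}(\sigma_{1/2})=\pi_{1/2}$, Theorem \ref{thm. main}(2) has no analogue in the odd case. This last example concerns the group $\mathrm{SO}_5\cong\mathrm{PGSp}_4$, whose Galois periods are studied in \cite{luc}.
\end{rem}

\subsection{Equal rank}

\begin{thm}\label{thm. equal rank}
Let $\FK$ be an anisotropic binary quadratic space over $E$ with an $F$-structure, and use its Witt tower. There is a distinguished irreducible unitary representation $\pi$ of $\Sp_8(E)$ with $e(\pi)=1/2$ such that $\theta_{-1}(\pi)$ and $\theta_{-3}(\pi)$ are nonzero and not distinguished.
\end{thm}

Such a space $\FK$ exists for every $E/F$, because $F^\times$ contains elements which are not squares in $E$.

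\begin{proof}
The character $\chi$ of $\FK$ is nontrivial, and is trivial on $F^\times$. Twist $\sigma_1$ by the composite of $\chi$ and the spinor norm. This character is trivial on the isometry group of every $F$-structure, so the twist is distinguished.

Let $\pi$ be the lift of this twist to $\Sp_8(E)$, at level $1$ for the split tower. The cuspidal support of the twist, and hence that of $\pi$, consists of characters $\chi|\cdot|^x$. So the twist has no runs for the split tower, and $\pi$ is nonzero and distinguished by Proposition \ref{prop. transfer}. We now pass to the tower of $\FK$, for which $[x]=\chi|\cdot|^x$ on $\Sp_8(E)$. By Lemma \ref{lem. kudla} and (J4), the full weights of $\pi$ are
\begin{equation}\label{eq. two}
(0,1,-1,0)\quad\text{and}\quad(0,-1,1,0).
\end{equation}

\emph{Step 1: $l^+(\pi)\leq-3$.} Write $\pi\incl[0]\times[1]\rtimes\tau$ with $\tau$ irreducible. The only full weight of $\tau$ is $(-1,0)$. So $\tau$ embeds in $[-1]\times[0]\rtimes\one$. As it does not have the weight $(0,-1)$, it embeds in $[-\frac12]_2\rtimes\one$. By (D2), $\tau$ is a lift from one of the two binary spaces with character $\chi$. By \eqref{eq. conservation}, it has no lift at level $3$ to the tower of the other one.

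The new entries at level $-3$ are $\geq2$. So by Corollary \ref{cor. shuffle}, $\pi$ has no lift at level $3$ to that tower either. That tower is the companion one, because $l^+(\pi)\leq1$. Thus $l^-(\pi)\geq5$, as required. Put $\rho_1=\theta_{-1}(\pi)$ and $\rho_3=\theta_{-3}(\pi)$.

\emph{Step 2: $\rho_3$ is not distinguished.} Otherwise $\theta_1(\rho_3)\neq0$. Proposition \ref{prop. consecutive} then gives a run of $\pi$ ending at $-1$, which contradicts \eqref{eq. two}.

\emph{Step 3: the weights of $\rho_3$.} Since $\pi=\theta_3(\rho_3)$, Corollary \ref{cor. shuffle} shows that $(0,1)$ is a weight of $\rho_3$. It is full, so the cuspidal support of $\rho_3$ does not involve $[\pm2]$. By the same corollary, every weight of $\rho_3=\theta_{-3}(\pi)$ is then a weight of $\pi$. In particular $\Jac_1\rho_3=0$.

Suppose that $\rho_3\incl[0]\times[-1]\rtimes\kappa$, with $\kappa$ an irreducible representation of $\O(\FK)$. Then $\theta_3(\kappa)$ is a composition factor of $\Jac_{0,-1}\pi$, so it has the weight $(1)$. By Corollary \ref{cor. shuffle} so does $\kappa$, which is impossible because $\FK$ is anisotropic. Hence every composition factor of $\Jac_0\rho_3$ has the weight $(1)$.

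\emph{Step 4: $\rho_1$ is not distinguished.} By Corollary \ref{cor. shuffle}, every weight of $\rho_1$ begins with $0$ or $1$. So Proposition \ref{prop. consecutive} leaves two possibilities. Either $\rho_1\incl[1]\rtimes\rho_3$, or $\Jac_{0,1}\rho_1$ and $\Jac_0\rho_3$ have a common composition factor. In the second case $\rho_1$ has the weight $(0,1,1)$ by Step 3, hence also $(1,0,1)$ by (J4).

In both cases $\rho_1\incl[1]\rtimes\rho$ for some irreducible $\rho$. As $\Jac_1\pi=0$, Corollary \ref{cor. shuffle} gives $\rho=\theta_{-3}(\pi)=\rho_3$. By Steps 2 and 3 and Lemma \ref{lem. derivative}, $\rho_1$ is not distinguished.

\emph{Step 5: the Langlands datum.} The weight $(0,-1)$ shows that $\pi$ is not tempered. Its cuspidal support allows only the segments $[1,1]$ and $[0,1]$. The first would give the weight $(-1)$, and two copies of the second would give $(0,-1,0,-1)$. So $\pi$ is the Langlands quotient of $\chi\St_2|\det|^{1/2}\rtimes\tau_0$, where $\St_2$ is the Steinberg representation of $\GL_2(E)$ and $\tau_0$ is tempered. Thus $e(\pi)=1/2$.

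For $|s|<1/2$, the representation $\chi\St_2|\det|^s\rtimes\one$ of $\Sp_4(E)$ is irreducible \cite{st93}. Its cuspidal support does not meet $\chi|\cdot|^\BZ$, which contains the support of $\tau_0$. Since reducibility can be tested separately on the cuspidal lines \cite[Theorem 9.3]{jan97}, $\chi\St_2|\det|^s\rtimes\tau_0$ is irreducible too. These representations form a complementary series, and $\pi$ is a subquotient of its endpoint. So $\pi$ is unitary.
\end{proof}

\subsection{Lifts to larger groups}
We return to the tower of \S\ref{subsec. family}.

\begin{thm}\label{thm. going up fails}
Let $l\geq2$ and $k=(l+1)/2$. Then $\sigma_k$ is distinguished and $e(\sigma_k)=(l+1)/2$, but the nonzero representation $\theta_l(\sigma_k)$ is not distinguished.
\end{thm}

\begin{proof}
We have $k>c$. By Proposition \ref{prop. family} and Lemma \ref{lem. segments}, $\sigma_k$ is distinguished and has the segment $[k,k]$, and $e(\sigma_k)=k$. So $\Pi'=\theta_l(\sigma_k)$ is nonzero. Put
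$$\rho=\theta_{l+2}(\pi_{k-1}),\qquad\Pi=\theta_{l+2}(\rho).$$
These are nonzero, because $\theta_l(\pi_{k-1})=\sigma_{k-1}$ and $\theta_{-l-2}(\rho)=\pi_{k-1}$. We show that $\Pi$ is not distinguished and that $\Pi'\cong\Pi$.

The entries of the weights of $\pi_{k-1}$ have absolute value at most $k-1$, by \eqref{eq. weights}. At level $l+2$ the progression of new entries begins at $-k$. So no weight of $\rho$ or $\Pi$ has an entry smaller than $-k$. A run of $\rho$ ending at $k$ would have to be the whole progression $(-k,\dots,k)$. This would give $\Theta_{-l-2}(\pi_{k-1})\neq0$, contrary to \eqref{eq. late}.

Thus neither $\pi_{k-1}$ nor $\rho$ has a run ending at $-k-1$ or at $k$. Since $\pi_{k-1}$ is not distinguished, two applications of Proposition \ref{prop. transfer}(3) show that $\Pi$ is not distinguished.

Put $\rho'=\theta_l(\rho)$ and $\kappa=\theta_l(\sigma_{k-1})$. As $-k-1$ does not occur in the weights, Proposition \ref{prop. consecutive} gives
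$$\rho\incl[-k]\rtimes\sigma_{k-1},\qquad\Pi\incl[-k]\rtimes\rho'.$$
At level $-l$ the new entries are $\geq k$. Corollary \ref{cor. shuffle}, applied to $\rho=\theta_{-l}(\rho')$, shows that $\kappa$ is a composition factor of $\Jac_{-k}\rho'$, hence of $\Jac_{-k,-k}\Pi$. Applied to $\sigma_k=\theta_{-l}(\Pi')$, which embeds in $[-k]^2\rtimes\sigma_{k-1}$, it shows that $\kappa$ is a composition factor of $\Jac_{-k,-k}\Pi'$.

Finally, $(-k,-k,-k)$ is a weight of neither $\Pi$ nor $\Pi'$. For $\Pi$, each of the two progressions contributes at most one entry $-k$. For $\Pi'$, the new entries are $\geq1-k$, and Proposition \ref{prop. family}(3) applies. By (J3), both $\Pi$ and $\Pi'$ are the unique irreducible submodule of $[-k]^2\rtimes\kappa$.
\end{proof}

\end{document}
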